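\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FPT}{\mathsf{FPT}}
\newcommand{\AW}{\mathsf{AW[*]}}
\newcommand{\tww}{\operatorname{tww}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}

\title{Twin-width and FO Model Checking of Circle and Interval Graphs\\ by Greedy Merging of Ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hlin\v{e}n\'y and Pokr\'yvka [arXiv 2022] proved that a hereditary class of circle graphs has bounded twin-width exactly when it misses some permutation graph, and that the same condition decides whether its FO model checking is fixed-parameter tractable, under standard assumptions. They obtained a parallel theorem for interval graphs. We give a short proof of both theorems. The contraction sequence is read off the representation: we repeatedly merge the two consecutive blocks of interval ends that are together linked to the fewest blocks, and one application of the Marcus--Tardos theorem bounds the width. The twin-width lower bound and the hardness reduction are also proved directly. We use neither a matrix characterization of twin-width nor the closure of bounded twin-width under FO transductions, and the resulting bound is single-exponential in the size of the obstruction. The extensions to bounded perturbations follow as well.
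\end{abstract}

\section{Introduction}

Among the central goals of research on algorithmic meta-theorems is to find the graph classes on which first-order (FO) properties can be tested efficiently. The \emph{FO model checking} problem receives a graph $G$ and a sentence $\phi$, and asks whether $G\models\phi$. It is \emph{fixed-parameter tractable}, or in $\FPT$, on a class if it can be solved there in time $f(|\phi|)\cdot|V(G)|^{O(1)}$ with $f$ computable. For classes closed under subgraphs, the dividing line is nowhere denseness~\cite{GKS}. For many dense classes it is the twin-width of Bonnet, Kim, Thomass\'e and Watrigant~\cite{BKTW}, which we recall in its partition form.

Two disjoint vertex sets of $G$ are \emph{homogeneous} if all or none of the possible edges between them are present. Two parts of a partition of $V(G)$ are \emph{red neighbors} if they are not homogeneous. The \emph{red degree} of the partition is the largest number of red neighbors of a part. A \emph{contraction sequence} leads from the partition into singletons to the partition with one part, merging two parts at a time, and its \emph{width} is the largest red degree that occurs. The \emph{twin-width} $\tww(G)$ is the least width of such a sequence.

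Hlin\v{e}n\'y and Pokr\'yvka~\cite{HP} showed that bounded twin-width and tractable FO model checking coincide for hereditary classes of circle graphs and of interval graphs, and they identified the obstructions. Their proof encodes a representation by a three-valued matrix and applies the mixed-minor theorem of~\cite{BKTW} to it. It then returns to the graph through the theorem that FO transductions preserve bounded twin-width. The converse implications rest on further results about permutations and transductions.

We show that one can stay with the representation throughout. Cut the line into blocks, and group the intervals by the two blocks that contain their ends. Groups using no common block are homogeneous. Hence the red degree is small as long as every block is linked by intervals to few blocks, and the Marcus--Tardos theorem lets us merge consecutive blocks while keeping this property. For circle graphs, this is the whole proof that excluding a permutation graph bounds the twin-width.

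Besides the Marcus--Tardos theorem and Ramsey's theorem, we cite only what the algorithmic statement itself needs: recognition of the two classes, model checking along a given contraction sequence, and hardness of model checking on all graphs. No statement of~\cite{HP} is assumed.

\subsection{Outline of the paper}
\begin{itemize}
\item Section~\ref{sec:prel} fixes the terminology and states the cited results.
\item Section~\ref{sec:common} contains the arguments shared by both classes. These are the greedy contraction sequence (Lemma~\ref{lem:merge}), the lower bound (Lemma~\ref{lem:lower}) and the hardness reduction (Lemma~\ref{lem:hard}). Lemma~\ref{lem:matrix} serves only to recover the matrix condition that is part of the theorems of~\cite{HP}.
\item Section~\ref{sec:circle} treats circle graphs.
\begin{itemize}
\item (Theorem~\ref{thm:circle}) We prove the characterization of~\cite{HP}, with twin-width $2^{O(p)}$ when a $p$-vertex permutation graph is excluded.
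\item (Theorem~\ref{thm:circlepert}) We derive its extension to bounded perturbations.
\end{itemize}
\item Section~\ref{sec:interval} does the same for interval graphs (Theorems~\ref{thm:interval} and~\ref{thm:intervalpert}).
\item Section~\ref{sec:concl} closes with two questions.
\end{itemize}

The interval case was found independently by Bonnet, Chakraborty, Kim, K\"ohler, Lopes and Thomass\'e~\cite{tww8}, who use high-rank divisions of adjacency matrices. It was extended to $H$-graphs for forests $H$ in~\cite{BBKMP}, and to circular-arc graphs by Geniet, Kim and Meijer~\cite{GKM}. Among the later proofs, that of~\cite{GKM} is the closest to ours, since it studies grids in the $0/1$ matrix of endpoints. It still relies on the grid theorem for twin-width and on transductions, and it takes hardness from the general theorem of Dreier, M\"ahlmann and Toru\'nczyk~\cite{DMT24}.

Several of our ingredients are borrowed. Using the Marcus--Tardos theorem to find two consecutive blocks to merge is the idea of Guillemot and Marx~\cite{GM}, and it also underlies the mixed-minor theorem. Our point is that, run on the single sequence of all interval ends, it already contracts the graph. Our lower bound adapts their argument for grid permutations. The full frames of Section~\ref{sec:frames} are the transversal pairs of~\cite{tww8}, in the form used in~\cite{GKM}. Marking vertices by twins is a device from earlier hardness proofs~\cite{Ganian,HPR}. Finally, Lemma~\ref{lem:matrix}(b) and the extraction of obstructions from a condensed representation follow~\cite{HP}.

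\section{Preliminaries and formal definitions}\label{sec:prel}

Graphs are finite and simple, and $[k]=\{1,\dots,k\}$. A class is \emph{hereditary} if it is closed under isomorphism and induced subgraphs. We write $N(v)$ and $N[v]$ for the open and closed neighborhoods. A third vertex \emph{distinguishes} $u$ and $v$ if it is adjacent to exactly one of them. If there is no such vertex, $u$ and $v$ are \emph{twins}.

\subsection{Intersection graphs}

A \emph{representation} $(S,\eta)$ consists of a finite set $S$ of reals and a set $\eta$ of closed intervals $v=[\ell(v),r(v)]$ with ends in $S$, possibly with $\ell(v)=r(v)$. It is \emph{generic} if its $2|\eta|$ ends are pairwise distinct. It defines two graphs on $\eta$. In the \emph{interval graph}, two intervals are adjacent if they meet. In the \emph{overlap graph}, they are adjacent if they meet and are not \emph{nested}, meaning that neither lies in the interior of the other. Cutting a circle open shows that overlap graphs are precisely the \emph{circle graphs}. A generic representation of a given interval or circle graph can be computed in polynomial time~\cite{BL,Spinrad}.

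A permutation $\pi$ of \emph{length} $p$ describes two linear orders of $[p]$, namely $1,\dots,p$ and $\pi(1),\dots,\pi(p)$. Its \emph{permutation graph} joins the pairs on which the orders disagree. Reversing one order shows that the complement is a permutation graph too. The \emph{grid permutation} $\gamma_k$ is given by ordering the pairs $(i,j)\in[k]^2$ lexicographically, first by $(i,j)$ and then by $(j,i)$. Every permutation of length $k$ is obtained by restricting these two orders to suitable $k$ pairs.

A representation \emph{contains} $\pi$ if it has intervals $w_1,\dots,w_p$, called a \emph{copy} of $\pi$, with
\begin{equation}\label{eq:copy}
\ell(w_p)<\dots<\ell(w_1)<r(w_{\pi(1)})<\dots<r(w_{\pi(p)}).
\end{equation}
Otherwise it \emph{avoids} $\pi$. Two intervals of a copy are nested exactly when the two orders agree on them. So in the overlap graph, a copy of $\pi$ induces the permutation graph of $\pi$.

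\subsection{Twin-width}

The following standard remark (cf.~\cite{BKTW}) allows several merges to be made at once.

\begin{observation}\label{obs:fill}
Let a partition $\cQ$ have red degree less than $D$, and let each of its parts be a union of at most $m$ parts of a partition $\cP$. Then every partition met while merging $\cP$ into $\cQ$ has red degree less than $mD$.
\end{observation}
\begin{proof}
A part contained in $Q\in\cQ$ has all its red neighbors inside $Q$ or inside red neighbors of $Q$. These sets contain at most $mD$ parts, including the part itself.
\end{proof}

Our upper bound comes from the next theorem. One may take $\kappa_k=2^{O(k)}$ in it, by Fox~\cite{Fox}.

\begin{theorem}[Marcus and Tardos~\cite{MT}]\label{thm:MT}
For every $k$ there is an integer $\kappa_k\ge1$ with the following property. If a $t\times t$ zero-one matrix has more than $\kappa_kt$ ones, then for every $k\times k$ permutation matrix $P$ it has a $k\times k$ submatrix with ones wherever $P$ has ones.
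\end{theorem}

We also use Ramsey's theorem in two forms. For fixed $m$, every large enough graph has a clique or an independent set of size $m$. For fixed $m$ and a fixed number of colors, every coloring of $[k]^2$ with $k$ large enough is constant on some $I\times J$ with $|I|=|J|=m$.

\subsection{FO logic}

Formulas are built from equality and adjacency only; the input graphs carry no labels.

\begin{theorem}[Bonnet et al.~\cite{BKTW}]\label{thm:MC}
Given a graph $G$, a contraction sequence of $G$ of width $d$, and an FO sentence $\phi$, one can decide $G\models\phi$ in time $f(d,|\phi|)\cdot|V(G)|^{O(1)}$ for a computable $f$.
\end{theorem}

On the class of all graphs, FO model checking is $\AW$-complete~\cite{DFT}. The Exponential Time Hypothesis implies $\FPT\ne\AW$.

\section{Common tools for interval-like graphs}\label{sec:common}

\subsection{Contracting a representation}

\begin{lemma}\label{lem:merge}
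Let a generic representation avoid a permutation $\pi$ of length $p$. Then both its interval graph and its overlap graph have a contraction sequence of width less than $36\kappa_{p+1}$, computable from the representation in polynomial time.
\end{lemma}
\begin{proof}
Put $\kappa=\kappa_{p+1}$ and $d=6\kappa$. A \emph{division} is a partition of the set of ends into \emph{blocks} of consecutive ends. Two sets of ends, possibly equal, are \emph{linked} if some interval has one end in the first and its other end in the second.

\smallskip\noindent\emph{Claim. Every division with at least two blocks has two consecutive blocks whose union is linked to at most $d$ blocks.}

\smallskip
Suppose not. Group the blocks from left to right into sets $U_1,\dots,U_t$, each the union of two or three consecutive blocks. Every $U_i$ is linked to more than $d$ blocks, and so to more than $2\kappa$ of the sets $U_j$. Let $M$ be the $t\times t$ zero-one matrix with $M_{ij}=1$ iff $i\le j$ and $U_i,U_j$ are linked. It has more than $\kappa t$ ones. By Theorem~\ref{thm:MT}, there are rows $i_p<\dots<i_1<i_0$ and columns $j_0<j_1<\dots<j_p$ with ones at $(i_0,j_0)$ and at $(i_{\pi(h)},j_h)$ for all $h\in[p]$. The first of these ones gives $i_0\le j_0$, hence $i_1<j_1$. The intervals responsible for the other $p$ ones therefore satisfy~\eqref{eq:copy}. This contradiction proves the claim.

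\smallskip
Start with the division into single ends. Repeatedly merge two consecutive blocks whose union is linked to the fewest blocks, until one block remains. At all times, every block is linked to at most $d$ blocks. For the newly formed block this is the claim, and for the other blocks the number cannot grow.

Each division gives a partition of the vertices, whose parts are the nonempty sets
\[
V_{IJ}=\{v:\ \ell(v)\in I,\ r(v)\in J\}\qquad(I,J\text{ blocks}).
\]
The first of these partitions consists of singletons, and the last has one part. Suppose that $\{I,J\}\cap\{K,L\}=\emptyset$. Then the blocks determine how each end of $u\in V_{IJ}$ compares with each end of $v\in V_{KL}$, so these two parts are homogeneous in both graphs. Every block is used by at most $d$ parts. Thus the red degree is less than $2d$.

When blocks $I,J$ are merged, every new part is a union of at most three old ones, the worst case being $V_{II}\cup V_{IJ}\cup V_{JJ}$. Observation~\ref{obs:fill} now gives a contraction sequence of width less than $6d=36\kappa$.
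\end{proof}

\subsection{Frames}\label{sec:frames}

One configuration yields both negative results, for both classes.

\begin{definition}
A \emph{frame of order $k$} in a graph consists of disjoint vertex sets $X=\{x_1,\dots,x_k\}$, $Y=\{y_1,\dots,y_k\}$ and $W$ such that every $w\in W$ satisfies
\[
N(w)\cap X=\{x_1,\dots,x_i\}\quad\text{and}\quad N(w)\cap Y=\{y_1,\dots,y_j\}
\]
for some $0\le i,j\le k$. We say that $w$ lies in \emph{row} $i$, in \emph{column} $j$, and in the \emph{cell} $(i,j)$. The frame is \emph{full} if $W$ consists of one vertex $w_{ij}$ in each cell $(i,j)\in[k]^2$.
\end{definition}

Restricting a full frame to the indices $i\in I$ and $j\in J$, where $|I|=|J|$, gives a full \emph{subframe}.

\begin{lemma}\label{lem:lower}
A graph with a full frame of order $k$ has twin-width at least $\sqrt k-2$.
\end{lemma}
\begin{proof}
Let $k\ge2$ and take a contraction sequence of width $d$. If two vertices share a part, then the vertices distinguishing them lie in at most $d+1$ parts, namely that part and its red neighbors.

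Let $\cQ$ be the first partition in which two vertices of $X$, or two vertices of $Y$, share a part. By symmetry, say that these are $x_h$ and $x_i$ with $h<i$. Let $\cP$ be the preceding partition. All $k$ vertices of row $h$ distinguish $x_h$ and $x_i$. So this row meets at most $d+1$ parts of $\cQ$, and at most $d+2$ parts of $\cP$.

If $w_{hj}$ and $w_{hj'}$ with $j<j'$ share a part of $\cP$, then $y_{j+1},\dots,y_{j'}$ distinguish them and lie in different parts of $\cP$. Thus $j'-j\le d+1$. Each part of $\cP$ therefore holds at most $d+2$ vertices of row $h$, and $k\le(d+2)^2$.
\end{proof}

For hardness, we write an adjacency matrix into the cells. A \emph{code} of a graph $H$ on $[n]$ is a graph whose whole vertex set is a frame of order $n$, such that:
\begin{enumerate}
\item[(C1)] The cell $(i,j)$ has one vertex whenever $ij\in E(H)$, and the cell $(i,i)$ has two vertices for each $i\in[n]$. The cell $(0,0)$ has three vertices and the cell $(n,0)$ has four. All other cells are empty.
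\item[(C2)] Vertices in the same cell have equal closed neighborhoods, and each vertex of the cell $(0,0)$ is adjacent to all other vertices of $W$.
\end{enumerate}

\begin{lemma}\label{lem:hard}
If, given any graph $H$, one can compute in polynomial time a code of $H$ that belongs to a class $\cC$, then FO model checking on $\cC$ is $\AW$-hard.
\end{lemma}
\begin{proof}
In a code of $H$, write $u\approx v$ if $N[u]=N[v]$. Take $z$ in the cell $(0,0)$ and $z'$ in the cell $(n,0)$. Then $W=N[z]$ and $X=N[z']\setminus W$, so no $\approx$-class meets two of $W,X,Y$. Vertices of different cells are distinguished by $X\cup Y$. For $h<i$, the cell $(h,h)$ distinguishes $x_h$ from $x_i$, and $y_h$ from $y_i$. Hence the $\approx$-classes are the nonempty cells and the single vertices of $X\cup Y$.

It follows that fixed FO formulas define the union $D$ of the cells $(i,i)$ with $i\in[n]$, the cell $(0,0)$, and the cell $(n,0)$: their vertices are those in $\approx$-classes of size two, three and four, respectively. So $W$, $X$ and $Y$ are definable as well. Two vertices of $W$ are in the same row iff they have the same neighbors in $X$, and in the same column iff they have the same neighbors in $Y$.

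Given a sentence $\phi$, restrict its quantifiers to $D$ and replace equality by $\approx$. Replace adjacency of $u,v$ by ``$u\not\approx v$, and some vertex of $W$ lies in the row of $u$ and in the column of $v$''. By (C1), the new sentence holds in the code iff $H\models\phi$. Since it depends only on $\phi$, this is a parameterized reduction from model checking on all graphs.
\end{proof}

\subsection{Representation matrices}

The \emph{il-representation matrix}~\cite{HP} of $(S,\eta)$ has its columns indexed by $S$ in increasing order. Its rows are indexed by $\eta\cup\{[s,s]:s\in S\}$ in the lexicographic order of the pairs of ends. The entry in row $v$ and column $s$ is $2$ if $s<\ell(v)$, it is $1$ if $v\in\eta$ and $s=r(v)$, and it is $0$ otherwise. A \emph{$k$-mixed minor} is a partition of the rows, and of the columns, into $k$ consecutive parts such that each of the $k^2$ resulting \emph{zones} has two different rows and two different columns.

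\begin{lemma}\label{lem:matrix}
\begin{enumerate}
\item[(a)] If a representation contains $\gamma_k$ with $k\ge2$, then its matrix has a $k$-mixed minor.
\item[(b)] If its matrix has a $(2p+2)$-mixed minor, then it contains every permutation of length $p$.
\end{enumerate}
Consequently, the matrices of a family of representations exclude $b$-mixed minors for some $b$ if and only if some permutation is avoided by the whole family.
\end{lemma}
\begin{proof}
(a) Let $(w_{ij})$ be a copy of $\gamma_k$. Cut the rows so that each part holds the $w_{ij}$ for one value of $i$. Cut the columns so that each part holds the $r(w_{ij})$ for one value of $j$. The zone belonging to $i,j$ has a $1$ at $(w_{ij},r(w_{ij}))$. For $i'\ne i$ and $j'\ne j$, it has other values at $(w_{ij'},r(w_{ij}))$ and at $(w_{ij},r(w_{i'j}))$. So it has two different rows and two different columns.

(b) Let $k=2p+2$, and let $R_1,\dots,R_k$ and $S_1,\dots,S_k$ be the row and column parts, in order. A zone $(i,j)$ with $i<k$ and $j>1$ has no entry $2$, since otherwise all entries of the zone $(k,1)$ would be $2$. Not being constant, it has an entry $1$. This gives an interval $v_{ij}\in R_i\cap\eta$ with $r(v_{ij})\in S_j$. Also $\ell(v_{ij})\le\min S_2$, as the zone $(i,2)$ has no entry $2$.

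Let $j\ge3$ and $i+2\le i'<k$. The interval $v_{ij}$ precedes $v_{i+1,2}$ lexicographically but has a larger right end. Hence $\ell(v_{ij})<\ell(v_{i+1,2})\le\ell(v_{i'j'})$ for every $j'>1$. Now consider the $v_{ij}$ with $i\in\{1,3,\dots,2p-1\}$ and $j\in\{3,\dots,p+2\}$. Their left ends strictly increase with $i$, their right ends strictly increase with $j$, and every left end is smaller than every right end. Matching these values of $i$ to these values of $j$ in a suitable way gives a copy of any permutation of length $p$.
\end{proof}

\section{Circle graphs}\label{sec:circle}

\begin{theorem}[Hlin\v{e}n\'y and Pokr\'yvka~\cite{HP}]\label{thm:circle}
Let $\cC$ be a hereditary class of circle graphs, and let $\cR$ be the family of all representations whose overlap graph is in $\cC$. The following are equivalent, where \textup{(d)} is included under the assumption $\FPT\ne\AW$:
\begin{enumerate}
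\item[(a)] $\cC$ has bounded twin-width;
\item[(b)] for some $b$, no il-representation matrix of a member of $\cR$ has a $b$-mixed minor;
\item[(c)] some permutation graph is not in $\cC$;
\item[(d)] FO model checking on $\cC$ is in $\FPT$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:matrix}, (b) says that some permutation $\pi$ is avoided by all members of $\cR$.

\smallskip\noindent(c)$\Rightarrow$(b). A copy of $\pi$ induces the permutation graph of $\pi$. If this graph is not in the hereditary class $\cC$, then all members of $\cR$ avoid $\pi$.

\smallskip\noindent(b)$\Rightarrow$(a),(d). Given $G\in\cC$, compute a generic representation. It avoids $\pi$, so Lemma~\ref{lem:merge} and Theorem~\ref{thm:MC} apply.

\smallskip\noindent(a)$\Rightarrow$(c) and (d)$\Rightarrow$(c). Suppose that $\cC$ contains all permutation graphs. Prescribe any number of vertices for each cell $(i,j)$ with $0\le i,j\le k$, add sets $X$ and $Y$ of $k$ vertices each, and list all the vertices in two ways:
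\[
\begin{array}{l}
Y,\ \text{row }0,\ x_1,\ \text{row }1,\ \dots,\ x_k,\ \text{row }k;\\[2pt]
X,\ \text{column }0,\ y_1,\ \text{column }1,\ \dots,\ y_k,\ \text{column }k.
\end{array}
\]
Rows are sorted by columns, columns are sorted by rows, and each cell is listed in the same order both times. Join two vertices if the lists agree on their order. The result is a permutation graph, and so belongs to $\cC$.

The vertex $x_i$ precedes all of $W$ in the second list, so its neighbors in $W$ are the rows $i,\dots,k$. The same holds for $y_j$ and the columns. Thus we have a frame with the prescribed cells. It satisfies (C2), because each cell is a clique that is consecutive in both lists, and the cell $(0,0)$ precedes the rest of $W$ in both. We obtain in $\cC$ full frames of all orders and, in polynomial time, codes of all graphs. Lemmas~\ref{lem:lower} and~\ref{lem:hard} refute (a) and (d).
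\end{proof}

The proof shows that circle graphs excluding a given $p$-vertex permutation graph have twin-width less than $36\kappa_{p+1}=2^{O(p)}$.

\medskip
The extension to perturbations takes little more. A \emph{$q$-bounded perturbation} $G'$ of $G$ arises by complementing, in turn, the edges inside at most $q$ vertex sets. The \emph{type} of a vertex records which of these sets contain it. Whether a pair of vertices changes its adjacency depends only on their types. We have
\begin{equation}\label{eq:pert}
\tww(G')<2^{q+1}(\tww(G)+1).
\end{equation}
To see this, split by type all parts in a contraction sequence of $G$ of width $d$. The resulting partitions have red degree less than $2^q(d+1)$ in $G'$. Apply Observation~\ref{obs:fill} with $m=2$ between consecutive ones, and merge the last at most $2^q$ parts arbitrarily.

\begin{theorem}[\cite{HP}]\label{thm:circlepert}
Fix $q$. A hereditary class $\cC$ of $q$-bounded perturbations of circle graphs has bounded twin-width if and only if some permutation graph is not in $\cC$.
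\end{theorem}
\begin{proof}
Permutation graphs have unbounded twin-width by Theorem~\ref{thm:circle}. Conversely, let $\cC$ have unbounded twin-width. By~\eqref{eq:pert}, so do the underlying circle graphs. By Lemma~\ref{lem:merge}, their generic representations contain $\gamma_k$ for arbitrarily large $k$. For any $p$, Ramsey's theorem then gives a copy of $\gamma_p$ whose intervals all have one type. The perturbation either preserves or complements the graph induced by this copy. Both that graph and its complement contain all $p$-vertex permutation graphs as induced subgraphs.
\end{proof}

\section{Interval graphs}\label{sec:interval}

A graph \emph{exposes} a permutation $\pi$ of length $p$ if its vertex set is a frame of order $p$, with $W$ consisting of one vertex $w_{\pi(j)}$ in each cell $(\pi(j),j)$, $j\in[p]$. Equivalently, as it is put in~\cite{HP}, $|W|=|X|=|Y|=p$ and the neighborhoods of $w_1,\dots,w_p$ in $X$, as well as those of $w_{\pi(1)},\dots,w_{\pi(p)}$ in $Y$, are nonempty and strictly increasing. Exposing graphs and full frames contain each other:
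\begin{enumerate}
\item[(E1)] A full frame of order $p$ contains an induced subgraph exposing any given $\pi$ of length $p$. It suffices to delete the unwanted vertices of $W$.
\item[(E2)] A graph exposing $\gamma_k$ contains a full frame of order $k$. It suffices to keep in $X$ and $Y$ only the vertices with indices $1,k+1,\dots,(k-1)k+1$.
\end{enumerate}

A representation is \emph{condensed}~\cite{HP} if identifying two consecutive points of $S$ always changes the isomorphism type of its interval graph. An identification can only merge vertices or add edges, so counting vertices and edges tests this condition. Thus any representation can be condensed greedily in polynomial time. Condensed representations have coinciding ends, which we separate as follows.

\begin{lemma}\label{lem:ties}
If a representation avoids a permutation $\pi$ of length $p$, then its interval graph has a contraction sequence of width less than $36\kappa_{2p+1}$, computable in polynomial time.
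\end{lemma}
\begin{proof}
Assume $S=[N]$, put $\varepsilon=1/(3N)$, and replace each interval $[s,t]$ by
\[
[\,s-\tfrac12+\varepsilon t,\ \ t+\varepsilon s\,].
\]
Ends at different points keep their order, and at a common point the left ends come before the right ends. So the interval graph is unchanged. The new representation is generic. Moreover, two intervals that shared their left end or their right end are not nested in it. Hence every pair that is now nested was nested before.

Let $\pi'$ arise from $\pi$ by replacing each element with two elements that are consecutive in both orders, and ordered alike in both. A copy of $\pi'$ in the new representation consists of nested pairs $w_i'\subset w_i$. Their original ends satisfy
\[
\ell(w_p)<\ell(w'_p)\le\dots\le\ell(w_1)<\ell(w'_1)\le r(w'_{\pi(1)})<r(w_{\pi(1)})\le\dots\le r(w'_{\pi(p)})<r(w_{\pi(p)}),
\]
so $w_1,\dots,w_p$ would be a copy of $\pi$. Thus the new representation avoids $\pi'$, and Lemma~\ref{lem:merge} applies.
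\end{proof}

\begin{theorem}[Hlin\v{e}n\'y and Pokr\'yvka~\cite{HP}]\label{thm:interval}
Let $\cC$ be a hereditary class of interval graphs, and let $\cR$ be the family of all condensed representations of the twin-free graphs in $\cC$. The following are equivalent, where \textup{(d)} is included under the assumption $\FPT\ne\AW$:
\begin{enumerate}
\item[(a)] $\cC$ has bounded twin-width;
\item[(b)] for some $b$, no il-representation matrix of a member of $\cR$ has a $b$-mixed minor;
\item[(c)] for some permutation $\pi$, no graph in $\cC$ exposes $\pi$;
\item[(d)] FO model checking on $\cC$ is in $\FPT$.
\end{enumerate}
\end{theorem}
\begin{proof}
Again, (b) says that some permutation is avoided by all members of $\cR$.

\smallskip\noindent(a)$\Rightarrow$(c). By (E2) and Lemma~\ref{lem:lower}, no graph in $\cC$ exposes $\gamma_k$ when $k$ is large.

\smallskip\noindent(c)$\Rightarrow$(b). Let $w_1,\dots,w_p$ be a copy of $\pi$ in a member of $\cR$. We claim that some interval $x_i$ has its right end at $\ell(w_i)$. If not, identify $\ell(w_i)$ with the next point of $S$. No two disjoint intervals come to meet. No two intervals become equal either, as they would have been twins. This is impossible in a condensed representation. Symmetrically, some interval $y_j$ has its left end at $r(w_{\pi(j)})$.

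By~\eqref{eq:copy}, these $3p$ intervals are distinct, $x_i$ meets $w_h$ iff $i\le h$, and $y_j$ meets $w_{\pi(h)}$ iff $j\le h$. They induce a graph in $\cC$ that exposes $\pi$, which proves the implication. Note for later that in this graph $W$ is a clique and no edge joins $X$ to $Y$.

\smallskip\noindent(b)$\Rightarrow$(a),(d). Given $G\in\cC$, delete one vertex of a twin pair for as long as possible. Compute a condensed representation of the remaining twin-free graph, and apply Lemma~\ref{lem:ties}. Merging each deleted vertex with its twin, in the order of deletion, creates no red neighbors. Doing this first gives a contraction sequence of $G$ of bounded width, and Theorem~\ref{thm:MC} applies.

\smallskip\noindent(d)$\Rightarrow$(b). Suppose that (b) fails. By the note above and (E2), $\cC$ contains full frames of all orders in which $W$ is a clique and no edge joins $X$ to $Y$. Passing to subframes by Ramsey's theorem, we may assume that each of $X,Y$ is a clique or an independent set. One of the four combinations occurs for arbitrarily large orders, and hence for all orders. Fix it. All adjacencies in the frame of order $k$ are now specified, so we have explicit graphs $G_k\in\cC$.

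Given $H$ on $[n]$, take $G_{2n+2}$ and keep in $X$ and $Y$ only the vertices with indices $3,5,\dots,2n+1$. This is a frame of order $n$ with four vertices in every cell $(i,j)$, $0\le i,j\le n$. Delete vertices of $W$ to achieve (C1). Since $W$ is a clique, (C2) holds too. Lemma~\ref{lem:hard} now refutes (d).
\end{proof}

Here, excluding the graphs that expose a given permutation of length $p$ gives twin-width less than $36\kappa_{2p+1}=2^{O(p)}$.

\begin{theorem}[\cite{HP}]\label{thm:intervalpert}
Fix $q$. A hereditary class $\cC$ of $q$-bounded perturbations of interval graphs has bounded twin-width if and only if, for some permutation $\pi$, no graph in $\cC$ exposes $\pi$.
\end{theorem}
\begin{proof}
Necessity follows from (E2) and Lemma~\ref{lem:lower}. Conversely, let $\cC$ have unbounded twin-width. By~\eqref{eq:pert}, so do the underlying interval graphs. Theorem~\ref{thm:interval}, applied to their hereditary closure, and (E2) show that they contain full frames of all orders. By the pigeonhole principle and Ramsey's theorem, we find such a frame of any order $k$ in which the type is constant on each of $X$, $Y$ and $W$.

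The perturbation either preserves or complements the adjacency between $X$ and $W$. Discard row $k$. In the first case keep $x_1,\dots,x_{k-1}$. In the second case keep $x_k,\dots,x_2$, in this order, so that row $h$ becomes row $k-h$. Treat $Y$ and the columns in the same way. This leaves a full frame of order $k-1$ in a member of $\cC$, and (E1) finishes the proof.
\end{proof}

\section{Conclusions}\label{sec:concl}

Both characterizations come down to one greedy procedure on the ends of a representation and one obstruction. The procedure need not know the excluded permutation, and its width is linear in a Marcus--Tardos constant. We do not know the optimal dependence of the twin-width on the size of the excluded permutation graph.

For bounded perturbations, tractability of FO model checking on the classes of bounded twin-width now follows from the recent general algorithm for monadically dependent classes~\cite{DMT26}. The question of~\cite{HP} about computing a contraction sequence of a perturbed graph, when the perturbation is not given, is not addressed by our argument. Can the greedy merging be carried out in that setting?

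\end{document}
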